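\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\M}{\mathcal M}
\newcommand{\QM}{\mathcal{QM}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathfrak M}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Extremal quasimodular forms of higher depth]{Extremal quasimodular forms of every depth $r\geq12$ exist for almost all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Kaneko and M.~Koike asked whether there is a unique normalised extremal quasimodular form for each admissible weight and depth. This is known for depth at most $4$. We show that in every depth $r\geq12$ the answer is positive for all even weights outside a set of Banach density zero. The proof studies an orbit of Schlesinger transformations by means of Frobenius structures and reduction modulo large primes.
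\end{abstract}
\maketitle

\section{Introduction}
The quasimodular forms of M.~Kaneko and D.~Zagier \cite{KZ} are the homogeneous polynomials in the Eisenstein series $E_2,E_4,E_6$. In \cite{KK} M.~Kaneko and M.~Koike called such a form \emph{extremal} if its order at $i\infty$ is the one predicted by counting dimensions. For depth $r\leq4$ they conjectured that the Fourier coefficients are positive and have only small primes in their denominators. P.~J.~Grabner proved the statement on denominators \cite{G1} and the positivity of all but finitely many coefficients \cite{G2}. S.~Lee \cite{Lee} proved positivity in depth $1$.

The more basic question of \cite{KK} is whether extremal forms exist and are unique. For $r\leq4$ this was settled by F.~Pellarin \cite{P} and by Grabner \cite{G1}. In higher depth the Wronskian estimate behind these proofs misses the expected order by about $r^2/12$. Other bounds of Sturm type were obtained by W.~Craig \cite{Cr}. In this paper we prove that in every depth $r\geq12$ the expected order is the exact maximum for almost all weights.

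\section{Notation and preliminary results}
We fix $r\geq12$ and put $R=r+1$. All rings are $\Z[1/6R]$-algebras. We write $D=q\,d/dq$, denote by $\M_w$ the modular forms of weight $w$ for $\mathrm{SL}_2(\Z)$, and set
\[
\QM_w^r=\bigoplus_{j=0}^rE_2^j\M_{w-2j},\qquad\delta(w)=\dim\QM_w^r .
\]
Weights are even, and $\delta(w+12)=\delta(w)+R$ for $w\geq2r$.

\subsection{Quasimodular forms and connections}
Let $X=\mathbb P(4,6)$ be the compactified moduli stack of elliptic curves, with cusp $\infty$ and Hodge bundle $\omega$ of degree $1/12$. We have $\omega^{12}=\OO(\infty)$, $\omega^2=\Omega^1(\infty)$, $H^0(\omega^k)=\M_k$ and $H^1(\omega^k)=\M_{-10-k}^*$. Over a field every vector bundle on $X$ is a sum of powers $\omega^k$.

By a \emph{connection} $x$ we mean a vector bundle, on which the generic stabiliser $-1$ acts by $(-1)^r$, with a connection $\nabla$ having a logarithmic pole at $\infty$. We write $\theta=\nabla_D$, and $A$ for the residue on the fibre $x_\infty$. The spaces $\Gamma(x)_w=H^0(x\otimes\omega^{w-r})$ form a graded module over the modular forms. Together with the Serre derivative, $\nabla$ induces on it a derivation $\partial$ of weight $2$.

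A connection over a field is \emph{stable} if geometrically all proper subconnections have smaller slope. In this case
\begin{equation}\label{gaps}
\text{consecutive exponents $k$ in its splitting differ by at most $2$,}
\end{equation}
since the summands above a larger gap form a subconnection.

Let $H$ be the rank two Gauss--Manin bundle and $x_0=\Sym^rH$. It is irreducible in characteristic zero, and $\Gamma(x_0)_w=\QM_w^r$ with $\partial=D-\frac{w-r}{12}E_2$. This module has the basis $e_j=\partial^j1$, $0\leq j\leq r$.

\begin{lemma}\label{stable}
Fix $c$. If the prime $\ell$ is large, every connection $x\subset x_0(c\infty)$ over $\overline\F_\ell$ of rank $R$ and degree at least $-\ell-c$ is stable.
\end{lemma}
\begin{proof}
The $\ell$-curvature of $H$ is nilpotent with kernel the conjugate line $\omega^{-\ell}$ (see \cite{Ka}); it is nonzero because the residue is a nonzero nilpotent. The $\ell$-curvature of $x_0$ is therefore generically a single Jordan block. So $x_0$ has only one saturated subconnection of rank $i$, and its slope is $-\ell(R-i)/12$. Proper subconnections of $x$ thus have slope at most $c-\ell/12<-(\ell+c)/R$.
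\end{proof}

\subsection{A Schlesinger transformation}
Let $\MM$ be the algebraic stack of triples $(x,\lambda,\mu)$, where $x$ has rank $R$ and integral degree, and $A$ has characteristic polynomial $(y-\lambda)(y-\mu)^r$. We identify $x$ with its twist $x(\infty)$. Since $\lambda+r\mu=-\deg x$, the function $t=\lambda-\mu$ determines $\lambda$ and $\mu$. By \eqref{gaps} the open stable locus is of finite type. It is a $\mathbb G_m$-gerbe over an algebraic space, to which dimensions and local rings will refer. We call $x$ \emph{cyclic} if $A$ has a cyclic vector.

If $x$ is cyclic or $t$ is invertible, $A-\lambda$ has a cokernel $\varphi_0\colon x_\infty\to L$ of rank one. Put $U=\ker\varphi_0$, and let $Tx\subset x$ consist of the sections whose value at $\infty$ lies in $U$. There is an exact sequence
\begin{equation}\label{fibre}
0\to L\to(Tx)_\infty\to U\to0,
\end{equation}
in which the new residue acts by $\lambda+1$ on $L$ and by $A$ on $U$. Thus $T$ raises $t$ by $1$. If $t$ is invertible, we define $T^{-1}x$ by allowing a simple pole along the $\lambda$-eigenline. The two operations are mutually inverse where the compositions are defined. In particular, on the locus where $x$ is cyclic and $t+1$ is invertible, $T$ is an open immersion which preserves cyclicity.

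Write $\theta=D+\sum A_nq^n$ in a local frame. We extend $\varphi_0$ to a functional $\varphi=\sum\varphi_nq^n$ with $\varphi\theta=(D+\lambda)\varphi$ by
\begin{equation}\label{rec}
\varphi_n(\lambda+n-A)=\sum_{m=1}^n\varphi_{n-m}A_m,\qquad
\det(\lambda+n-A)=n(t+n)^r .
\end{equation}
If these determinants are units for $0<n<N$, then $T^Nx$ is the subsheaf on which $\varphi\equiv0\pmod{q^N}$. We put $\ord f=\ord_q\varphi(f)$. For $x_0$ the functional $\varphi$ is the $q$-expansion. So $x_N=T^Nx_0$ satisfies
\begin{equation}\label{order}
\Gamma(x_N)_w=\{f\in\QM_w^r\mid\ord f\geq N\}.
\end{equation}
This is an instance of the known relation between Hermite--Pad\'e approximation and Schlesinger transformations; see \cite{MT}.

\subsection{Frobenius structures}
Let $p$ be large compared with $R$. Let $G$ be a bundle on $X$ over a $p$-adically complete Noetherian ring, with a logarithmic $p$-connection $\widetilde\nabla$ whose reduction, a Higgs field, is nilpotent of order at most $R$. For \'etale local logarithmic lifts $\sigma$ of Frobenius, the bundles $\sigma^*G$ carry the connections $\sigma^*\widetilde\nabla/p$. They are glued by the Taylor series $\sum_n((\sigma_1-\sigma_2)/p)^n\widetilde\nabla^n/n!$ to a bundle with connection $C^{-1}G$. For $x$ with an integral connection we put $Fx=C^{-1}(x,p\nabla)$. We use the following facts; for the construction see \cite{Fa,LSYZ}.
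\begin{enumerate}
\item[(F1)] $C^{-1}$ is an exact functor compatible with base change. Near the cusp it turns $pD+B(q)$ into $D+B(q^p)$. After inverting $p$ it depends only on $(G[1/p],\widetilde\nabla/p)$. Hence $t\circ F=pt$, and $FT^N=T^{pN}F$ on cyclic connections with $t\in\Z_{\geq0}$ and their infinitesimal deformations.
\item[(F2)] Let $G_0\subset x_0$ be generated by the $p^je_j$, with $\widetilde\nabla=p\nabla$. Then $C^{-1}G_0\cong x_0$, and likewise for lower symmetric powers. This is the strong divisibility of $H$. Modulo $p$ we have $C^{-1}(G\otimes\omega^k)=C^{-1}G\otimes\omega^{pk}$.
\item[(F3)] Modulo $p$, the functor $C^{-1}$ identifies the Higgs cohomology of $\End G$ with the logarithmic de Rham cohomology of $\End C^{-1}G$ \cite{OV,Sp}.
\item[(F4)] The eigenvalues of Frobenius on the parabolic cohomology
\[
H^1_{\rm par}(\End x_0)=\bigoplus_{i=0}^rH^1_{\rm par}(\Sym^{2i}H(i))
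\]
have complex absolute value $\sqrt p$ \cite{Sc,De}. The $i$-th summand has twice the dimension of the space of cusp forms of weight $2i+2$.
\end{enumerate}

\section{Extremal quasimodular forms}
A form of weight $w$ and exact depth $r$ is \emph{extremal} if its order is $\delta(w)-1$. It is \emph{normalised} if its leading coefficient is $1$. Linear algebra provides a nonzero form of order at least $\delta(w)-1$, so the problem is to exclude a larger order. The Wronskian argument of \cite{P} gives, in any depth $r$,
\begin{equation}\label{wronski}
\ord f\leq(r+1)w/12 .
\end{equation}
This suffices only for $r\leq4$. Our result is the following.

\begin{theorem}\label{main}
Let $r\geq12$. For all even $w$ outside a set of Banach density zero, every nonzero $f\in\QM_w^r$ satisfies
\[
\ord f\leq\dim\QM_w^r-1 .
\]
For these weights there is exactly one normalised extremal quasimodular form of weight $w$ and depth $r$, and the first $\dim\QM_w^r$ Fourier coefficients are coordinates on $\QM_w^r$.
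\end{theorem}

\section{Proof of Theorem~\ref{main}}
The proof has four parts:
\begin{itemize}
\item we show that the Zariski closure $W$ of the points $x_N$ contains the second order deformation of $x_0$ given by $E_4$;
\item from $\sigma_3(\ell)\not\equiv0\pmod\ell$ we obtain a tangent vector of $W$ modulo $\ell$ which corresponds to a cusp form $a=q+\cdots$ of weight $2R$;
\item we solve a stronger form of the problem for the equation $D^R\Phi=ua\Phi$ by letting $u\to\infty$;
\item we transport this solution by Frobenius to a point of $W$.
\end{itemize}

\subsection{The orbit closure}
Let $W$ be the closure in $\MM_\Q$ of $\{x_N\mid N\geq N_0\}$, which is independent of $N_0$ for large $N_0$. The map $T$ identifies the germs of $W$ at $x_N$ and $x_{N+1}$, so $W$ contains all $x_N$. As $t(x_N)=N$, the function $t$ is nonconstant on each component. By generic smoothness $t\colon W\to\mathbb A^1$ is smooth at some $x_N$, and therefore at all of them. Hence $x_N$ lies on a single component $W_N$. These components have a common dimension $d+1$, and $T$ permutes them cyclically. The period $P$ is a multiple of $R$.

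\begin{lemma}\label{closure}
{\rm(a)} A proper closed subset of a component of $W$ contains $x_N$ only for a set of $N$ of Banach density zero.

{\rm(b)} For an integer $m\neq0$, at most one generic point of $W_N\cap\{t=m\}$ is an irreducible connection, and such a point is cyclic.
\end{lemma}
\begin{proof}
For a continuous self-map of a Noetherian space, the times at which an orbit visits a closed set form finitely many arithmetic progressions and a set of Banach density zero \cite{BGT}. We apply this to the orbit with its Zariski topology. The points of an infinite progression have a closure of dimension $d+1$, since finitely many translates cover a tail of the orbit. This proves (a).

The algebraic closure of $\overline\Q(t)$ in $\overline\Q(W_N)$ has an automorphism extending $t\mapsto t+P$. So it is unramified over $\mathbb A^1$, and hence trivial. For large $|m|$ the stable part of the fibre is therefore irreducible, with cyclic generic point. Any $m\neq0$ is reduced to this case by a power of $T$ or of $T^{-1}$.
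\end{proof}

\subsection{The Eisenstein direction}
Let $H_s$ be the deformation of $H$ given by $D^2y=sE_4y$. Over $\Q[t]/(t^3)$ put
\[
s=\frac{3t^2}{R^2(r+2)},\qquad\lambda=\frac{rt}R,\qquad\mu=-\frac tR .
\]
The residue of $\Sym^rH_s$ has characteristic polynomial $y^R-\frac{rt^2}{2R}y^{R-2}=(y-\lambda)(y-\mu)^r$. We obtain a $2$-jet $J$ of $\MM$ at $x_0$.

\begin{prop}\label{jet}
The jet $J$ lies in $W$.
\end{prop}
\begin{proof}
Fix a large prime $p$. By (F2), $F$ acts on the formal deformation space of $x_0$ over $\Q_p$. Its tangent vectors with $dt=0$ form $H^1_{\rm par}(\End x_0)$, so $F$ is an automorphism by (F4). There are no cusp forms of weight $2$ or $4$, so first order deformations of $H$ are classified by the determinant of the residue. This gives $FJ(t)=J(pt)$.

Let $Z_k$ be the formal subscheme defined by $F^ix\in W$ for $0\leq i\leq k$. Fix $k$ with $Z_k=Z_{k+1}$. Then $FZ_k\subset Z_k$, and equality follows from the Noetherian property. We claim that $Z_k$ contains an $F$-invariant germ $Z$ which is smooth over the $t$-line.

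First we construct bounded models of the $x_N$ over $\Z_p$. Twist $x_N$ to have degree in $(-R,0]$. By \eqref{gaps} there is a nonzero $f\in\Gamma(x_N)_w$ with $w$ independent of $N$. At the generic point of $X_{\F_p}$ the derivatives of $f$ span a lattice, because $x_0$ provides a $\nabla$-stable lattice there. Its reduction is a differential module of rank $R$ generated by $f$, so $f,\dots,\partial^rf$ is a basis. The lattice and $x_N$ define a reflexive, hence locally free, sheaf with connection on $X_{\Z_p}$. Its reduction has bounded degree and contains a fixed bundle of rank $R$. So only finitely many reductions occur.

Infinitely many $x_N$ are therefore $\Z_p$-points of a single smooth affine chart of $\MM$. Let $B$ be the $p$-adic completion of its coordinate ring. The conditions $F^ix\in W$, $i\leq k$, define a closed subscheme $Y$ of $\operatorname{Spec}B[1/p]$ containing these points. Since $F^iT^N=T^{p^iN}F^i$, the completion of $Y$ at each of them is formally smooth over $Z_k$, compatibly with $t$ up to a shift.

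Replace $Y$ and $Z_k$ by their reduced subschemes. If $t$ is not smooth at the given points, replace both by the locus where it is not smooth, and repeat. These operations commute with completion, as affinoid algebras are excellent, and they preserve $F$-invariance. Since $t$ takes infinitely many values on $Y$, generic smoothness makes $Y$ decrease strictly at each repetition. The process stops, which proves the claim.

By (F4) the eigenvalue $p$ of $F$ on the tangent space is simple, and its eigenvector is tangent to $J$. As $dt\neq0$ on $Z$, this vector is tangent to $Z$. So $Z$ contains a $2$-jet $J+t^2v$ with $v\in H^1_{\rm par}(\End x_0)$. By invariance it contains $J+t^2p^{-2}Fv$. Thus $(F-p^2)v$ is tangent to $Z$, and by (F4) so is $v$. Hence $J$ lies in $Z\subset W$.
\end{proof}

\subsection{The first resonance modulo $\ell$}
From now on $W$ also denotes its closure over $\Z[1/6R]$, and $\ell$ is a sufficiently large prime. The complete local ring of $W$ at $x_0\bmod\ell$ is $B=\Z_\ell[[t,\xi_1,\dots,\xi_d]]$. Let $x$ be the universal connection over $B$. Then $T^\ell x$ is defined over $B$, and $T^j$ is an open immersion near $x_0\bmod\ell$ for $j<\ell$. By Lemma~\ref{stable} all $T^jx$ with $j\leq\ell$ are stable.

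\begin{prop}\label{cyclic}
$T^\ell x$ is cyclic at the prime ideals $(t+\ell)$ and $(\ell,t)$ of $B$.
\end{prop}
\begin{proof}
\emph{A pole.} Let $\psi$ be the functional $q^{-\ell}\varphi\bmod q$ on $(T^\ell x)_\infty$. Suppose that it has no pole along $t+\ell$. Then $\varphi_\ell|_U$ has none, and by \eqref{rec} neither has $\ell\varphi_\ell$. The denominator of $\varphi_\ell$ divides $\ell(t+\ell)^r$, so $\ell\varphi_\ell$ has entries in $B$.

We specialise to $J$, which is $\ell$-integral. Put $g=240\sum n^{-2}\sigma_3(n)q^n$. The equation of $H_s$ has the solution $1+s(\frac12\log^2q+g)$, whose $r$-th power solves the equation of $\Sym^rH_s$. Since $st=0$, so do $t\log q$ and $t\log^2q$. Hence $q^\lambda(1+rsg)$ is a solution, and $\varphi(e_0)=1+rsg$ up to a unit. Its coefficient of $q^\ell$ has denominator $\ell^2$, a contradiction. So $\psi$ has a pole.

\emph{Generic points.} Let $\eta_-$ be the point $T^{\ell-1}x$ at $(t+\ell)$. It is a generic point of $W_{\ell-1}\cap\{t=-1\}$. Let $\eta$ be a generic point of $W_\ell\cap\{t=0\}$ which specialises to $T\eta_-$. Both $\eta$ and $T\eta_-$ are stable. They are irreducible, since for $t=0$ in characteristic zero all subconnections have the same slope.

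Take any discrete valuation ring mapping to $W_\ell$ with closed point $\eta$ and with $t\neq0$ at the generic point. The $\lambda$-eigenline and the hyperplane $U$ extend by saturation. Modifying along them gives points $\eta'\in W_{\ell-1}$ and $\eta''\in W_{\ell+1}$ with $T\eta'=\eta=T^{-1}\eta''$. Their closures have dimension at least $d$, so they are generic points of the fibres $t=-1$ and $t=1$. By Lemma~\ref{closure}(b), $\eta'=\eta_-$ and $\eta''$ is cyclic. In particular $\eta=T\eta_-$, so we may take the ring to be $B_{(t+\ell)}$. We conclude that the residue $A'$ of $\eta$ is cyclic on the limit $U'$ of $\ker\psi$.

Consider \eqref{fibre} for $\eta_-$. There $A-\mu$ is a single nilpotent Jordan block on $U$. The functional $\psi$ has a pole but is integral on $L$, so its normalised limit vanishes on $L$. Hence $U'$ is the preimage of $(A-\mu)U$, and it contains $\ker(A'-\mu)$. This kernel is therefore a line, that is, $\eta$ is cyclic.

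\emph{Reduction.} The point $\eta_-$ depends only on $\ell\bmod P$. In the stable part of its closure, the locus where the image under $T$ is not cyclic is a proper closed subset. For large $\ell$ its fibre over $\F_\ell$ has dimension less than $d$. So it does not contain the $d$-dimensional point $T^{\ell-1}x$ at $(\ell,t)$.
\end{proof}

\subsection{A cuspidal tangent vector}
Put $Q=q^\ell$. Over $B/\ell$ the operators $n+\operatorname{ad}A$ are invertible for $\ell\nmid n$. So there is a formal frame in which $\theta=D+\mu+Y(Q)$, and it is unique up to a matrix in $Q$. Write
\[
\det(y-Y)=y^r(y-t)+Q\,\Pi(y,Q,t),\qquad b=\Pi(0,0,0)\in\overline B:=\F_\ell[[\xi]] .
\]
At $x_0$ the matrix $Y$ is constant, so $b(0)=0$.

\begin{prop}\label{tangent}
We have $P=R$, and $db\neq0$ at $\xi=0$.
\end{prop}
\begin{proof}
For $t=0$ the module $\overline B[[Q]]^R$, on which $y$ acts by $Y$, is $\overline B[[y,Q]]/(y^R+Q\Pi)$. The connection $T^\ell x$ corresponds to the ideal $\mathfrak m=(y,Q)$. Its residue has cokernel
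\begin{equation}\label{fitting}
\mathfrak m/\mathfrak m^2\cong\overline B\oplus\overline B/(b).
\end{equation}
So $b\neq0$ by Proposition~\ref{cyclic}.

Let $K$ be the fraction field of $\overline B$. Over $K((t))$ the connection $T^{\ell j}x$ is obtained by applying $(Y-t)^j$ to the formal lattice of $x$, since the eigenvalue of $Y-t$ which vanishes at $Q=0$ has a simple zero. Thus $(T^{\ell R}x)(\ell\infty)$ is obtained by applying
\begin{equation}\label{flow}
Q^{-1}(Y-t)^R=-\Pi(Y,Q,t)\,(1-tY^{-1})^r .
\end{equation}
Since $b\neq0$, the matrix $\Pi(Y,Q,t)$ is invertible over $K[[t,Q]]$, and $\det Y$ is a unit times $Q$. So \eqref{flow} defines a $K[[t]]$-point of $W_{\ell R}$ whose special fibre is $x_K$. Hence $x_0\bmod\ell$ lies on $W_{\ell R}$. For large $\ell$ this forces $P\mid\ell R$, and so $P=R$.

On the deformation space of $x_0\bmod\ell$ with $t=0$, let $\mathfrak v$ be the vector field which reglues the bundle at the cusp by $1+\epsilon Q^{-1}\operatorname{adj}Y$, where $\epsilon^2=0$. The linear term of \eqref{flow} shows that $\mathfrak v$ is tangent to $W$. It does not change the formal connection, so $\mathfrak vb=0$.

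Suppose that $db=0$ at the origin. The subscheme $\Sigma$ of $W\cap\{t=0\}$ defined by $b$ and its partial derivatives is $\mathfrak v$-invariant. The integral curve of $\mathfrak v$ through $x_0$ is the regluing by $1\pm cA^r/Q$ with parameter $c$. The ideal of $\Sigma$ pulls back to a proper ideal of $\F_\ell[[c]]$ which is stable under $d/dc$. So this curve has contact of order at least $\ell$ with $\Sigma$.

Now apply $T^{\ell-1}$. The regluing preserves the lattice of $x_\ell$, whose residue has a kernel $K_2$ of dimension two. The curve becomes the projective line $\Lambda=\mathbb P(K_2)$ of all enlargements of $x_\ell$ along a line in $K_2$. By \eqref{fitting}, $\Sigma$ becomes the singular scheme of the divisor in $W\cap\{t=-1\}$ on which the image under $T$ is not cyclic. This scheme, taken in the smooth cyclic locus, and all such lines belong to families of finite type which do not depend on $\ell$. Their finite orders of contact are thus bounded. Therefore the generic point of $\Lambda$ lies in this singular scheme.

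Let $\widetilde W$ be a resolution, in characteristic zero, of the closure of the graph of the line $K_1=\ker(A-\mu)$ over the stable part of $W$. We take it to be an isomorphism over the smooth cyclic locus. Fix $m\geq0$ such that $t$ is smooth on $\widetilde W$ along $t=-1-m$. This remains true modulo large $\ell$. The curve $T^{-m}\Lambda$ is stable by Lemma~\ref{stable}, and it lifts to $\widetilde W$ by properness. Consequently $\Lambda$ can be deformed inside $W$ to $t=-1+\epsilon$, locally on $\Lambda$ and together with the line $K_1$.

For such a deformation, the preimage of $K_1$ in \eqref{fibre} is a plane which reduces to $K_2$. On this plane $A'-\mu$, where $A'$ is the new residue, takes values in $L$, vanishes modulo $\epsilon$, and equals $\epsilon$ on $L$. So $(A'-\mu)/\epsilon$ is a retraction $K_2\to L$.

On the fibre $t=-1$, the map $K_1\to L$ induced by $A'-\mu$ is an equation of the above divisor. Two retractions differ by the derivative of this equation along a tangent vector to the fibre, and this derivative vanishes on $\Lambda$. The local retractions therefore glue to a retraction $\OO^2\to\OO(-1)$ on $\mathbb P^1$, which is impossible.
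\end{proof}

\subsection{A hypergeometric limit}
We shall need the following elementary fact. Put $\langle z\rangle=z^3-z$.

\begin{lemma}\label{residues}
Let $R=6M+\alpha+\beta$ with $M\geq1$ and $\alpha,\beta\in\{2,3,4\}$. Put $d_i=(R-6)i$, $z_j=Rj+\alpha$ and
\[
\rho(z)=\frac{\prod_{j=0}^{M-1}\langle z-z_j\rangle}{(z-3)(z-d_M+3)\prod_{i=0}^M\langle z-d_i\rangle}.
\]
Then $\sum_{i=0}^M\Res_{d_i}\rho\neq0$.
\end{lemma}
\begin{proof}
For $M=1$ both residues are negative. Let $M\geq2$, so that $R\geq16$. By interlacing, the numbers $c_i=\prod_j(d_i-z_j)/\prod_{j\neq i}(d_i-d_j)$ are positive. The numbers
\[
c_i'=\frac{c_i}{(d_i-\alpha)(d_M-\beta-d_i)}
\]
have sum zero, because it is an $M$-th divided difference of a polynomial of degree $M-2$. They are negative exactly for $i=0,M$. We have $\Res_{d_i}\rho=c_i'c_i^2\varrho_i$ with
\[
\varrho_i=\frac{(d_i-\alpha)(d_M-\beta-d_i)}{(d_i-3)(d_M-3-d_i)}\cdot
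\frac{\prod_j(1-(d_i-z_j)^{-2})}{\prod_{j\neq i}(1-(d_i-d_j)^{-2})}>0 .
\]
By symmetry it suffices to prove $c_i^2\varrho_i>c_0^2\varrho_0$ for $0<i<M$. The distances from $d_i$ to the $z_j$ on either side are at least $8,24,40,\dots$. Hence $\varrho_i\geq0.96\,(6/7)^2$, while $\varrho_0\leq1.02\cdot24/17$. So it is enough to prove $c_i\geq\frac32c_0$.

Put $i'=M-i$, $\tau_0=\alpha/R$, $\tau=(\alpha+6i)/R$ and $\tau'=(\beta+6i')/R$. Up to a common factor,
\[
c_i=\frac{\tau\tau'}{ii'}\prod_{j=1}^{i'-1}\Bigl(1+\frac\tau j\Bigr)\prod_{j=1}^{i-1}\Bigl(1+\frac{\tau'}j\Bigr),\qquad
c_0=\frac{\tau_0}M\prod_{j=1}^{M-1}\Bigl(1+\frac{\tau_0}j\Bigr).
\]
From $\alpha/i+\beta/i'\geq(\sqrt\alpha+\sqrt\beta)^2/M\geq(2\alpha+\beta)/M$ we get $\tau\tau'/(ii')\geq6(1+\tau_0)/(MR)$. Moreover $\tau,\tau'\geq2\tau_0$ and $1+\frac{2\tau_0}j\geq(1+\frac{\tau_0}{2j})(1+\frac{\tau_0}{2j+1})$. So the longer of the two products in $c_i$ is at least $\prod_{j=2}^{M-1}(1+\tau_0/j)$. Thus $c_i/c_0\geq6/\alpha\geq\frac32$.
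\end{proof}

For a cusp form $a$ of weight $2R$, let $x(a)$ be the connection obtained from $x_0$ by adding $ae_0$ to $\partial e_r$. It corresponds to the equation $D^R\Phi=a\Phi$.

\begin{prop}\label{lefschetz}
Let $\nu_1,\nu_3\in\{0,1\}$, and let $\kappa_0\equiv R\pmod2$ satisfy $R\kappa_0\equiv3\nu_3+\nu_1\pmod{12}$. Let $\ell$ be large and let $a=q+\cdots$ be a cusp form of weight $2R$ over $\F_\ell$. Then there are $u\in\F_\ell$ and a positive $\kappa\equiv\kappa_0\pmod{12}$, bounded in terms of $r$, such that the following holds for $w_0=r-5+\kappa$ and $\gamma=\delta(w_0)$.

The quotient $\Gamma(T^\gamma x(ua))/(E_4,E_6)$ is a sum $V^1\oplus\dots\oplus V^4$, with $V^i$ of weight $w_0+2i$. The maps $\partial\colon V^2\to V^3$ and $\partial^3\colon V^1\to V^4$ are surjective, with kernels of dimensions $\nu_1$ and $\nu_3$. The nonzero elements of these kernels have order exactly $\gamma$.
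\end{prop}
\begin{proof}
We start with a fixed large $\kappa$, and shall replace $(\kappa,w_0,\gamma)$ by $(\kappa+12n,w_0+12n,\gamma+Rn)$. Let $u$ first be a variable, write $\E=\Gamma(x(ua))$, and put
\begin{align*}
S_1&=\{f\in\E_{w_0+4}\mid\partial f\in E_4\E\},\\
S_3&=\{(f,g)\in\E_{w_0+2}^2\mid\partial^3f-E_6g\in E_4\E\}.
\end{align*}
We prove the following for all but boundedly many $n$ with $\gamma+Rn<\ell$.
\begin{enumerate}
\item[(a)] The first $\gamma$ coefficients have maximal rank on $\E_{w_0}$ and on $\E_{w_0\pm2}$.
\item[(b)] No nonzero $f\in S_1$ has $\ord f\geq\gamma+\nu_1$.
\item[(c)] No nonzero $(f,g)\in S_3$ has $\ord f\geq\gamma+\nu_3$ and $\ord g\geq\gamma$.
\end{enumerate}
For a bounded $n$ these assert the nonvanishing of polynomials in $u$ of bounded degree. So they then hold for some $u\in\F_\ell$.

\emph{The limit $u\to\infty$.} Put $z=uq$. The series $\varphi(e_0)$ tends to $\Phi_0=\sum z^m/m!^R$, up to order $\ell$. The space $\E_w$ has a basis $(u\Delta)^ig_{ij}e_j$, $i<\dim\M_{w-2j}$, with monomials $g_{ij}$ in $E_4,E_6$. Their expansions tend to $P_{ij}(D)\Phi_0$, where $P_{ij}$ is monic of degree $Ri+j$. Indeed, with $[y]_n=y(y-1)\cdots(y-n+1)$,
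\[
z^nP(D)\Phi_0=[D]_n^R\,P(D-n)\Phi_0 .
\]
Taking limits in the Grassmannian, we attach to each of the spaces in (a)--(c) a space $S$ of polynomials, or of pairs of polynomials, of the same dimension.

After the shift by $n$, the limit is spanned by $[y]_n^RS(y-n)$ and all polynomials (or pairs) of degree less than $Rn$. For $S_1$ and $S_3$ this needs a word. The derivatives $\partial,\partial^3$ of a basis element with $i<n$ have size $O(u^{i+1})$. Since $\partial E_4=-E_6/3$ and $1728\Delta\equiv-E_6^2\pmod{E_4}$, the defining relation can be met by adding a multiple of $\Delta^{n+1}$ of this size. This correction tends to zero.

The series $P(D)\Phi_0$ has order at least $Rn+c$ if and only if $[y]_{Rn+c}$ divides $P$. Eliminating the polynomials of low degree, we are left with the coefficients of $y^m$, $0\leq m<c$, in the expansions at infinity of
\[
\Psi(y)P(y-n),\qquad P\in S,\quad\Psi=y^c[y]_n^R/[y]_{Rn+c}.
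\]
The coefficient of $y^{-j}$ in $\log\Psi$ is a polynomial in $n$ of degree at most $j+1$, with leading term $\binom R2n^2$ for $j=1$. So for monic $P$ of degree $e$, the coefficient of $y^m$ is
\[
\frac{\bigl(\binom R2n^2\bigr)^{e-m}}{(e-m)!}+\text{lower powers of }n .
\]
For distinct $e^{(1)},\dots,e^{(c)}$, the determinant of $(1/(e^{(i)}-m)!)$ is a Vandermonde determinant divided by $\prod e^{(i)}!$. Hence on a space of single polynomials the conditions have maximal rank, outside the roots of a nonzero polynomial in $n$ of bounded degree. This proves (a).

\emph{The generators.} By (a) the bundle $T^\gamma x(ua)\otimes\omega^{w-r}$ has $H^0=0$ for $w=w_0-2,w_0$ and $H^1=0$ for $w=w_0,w_0+2$. So its summands for $w=w_0$ are among $\omega^{-2},\dots,\omega^{-8}$, and the generators have the stated weights. Put $n_i=\dim V^i$. Comparing Hilbert series with that of $\E$ at the roots of unity of order $1$, $2$ and $3$ gives
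\[
3(n_1-n_4)+(n_2-n_3)=R\kappa-12\gamma,\quad
|n_1-n_4-n_2+n_3|\leq1,\quad|n_2-n_3|\leq1 .
\]
The nine possible values of the first expression are distinct modulo $12$. So $n_1-n_4=\nu_3$ and $n_2-n_3=\nu_1$.

It follows that $\dim S_1=\gamma+\nu_1$ and $\dim S_3=2\gamma+\nu_3$, and (b) follows as (a) did. Elements of the two kernels in the proposition give elements of $S_1$ and $S_3$ of order at least $\gamma$. So (b) and (c) imply the remaining assertions.

\emph{Proof of} (c). Put $k=w_0/2+1$ and $h(m)=\dim\M_{2m}$. Give a pair $(f,g)$ of polynomials the degree $\max(\deg f+3,\deg g)$. With $G$ standing for $(u\Delta)^i$ times a monomial, $S_3$ contains elements of the following types. The last two columns describe their limits.
\[
\begin{array}{c|l|l|c|c}
\text{type}&\text{range}&&\text{degree}&\text{leading vector}\\\hline
\rm I&j\leq r-3,\ i<h(k-j-2)&f=E_4Ge_j&Ri+j+3&(1,0)\\
\rm II&j\leq r-3,\ i<h(k-j-3)&f=E_6Ge_j&Ri+j+3&(1,1)\\
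\rm III&j>r-3,\ i<h(k-j)&f=Ge_j&Ri+j+3&(1,*)\\
\rm IV&j<3,\ i<h(k-j-2)&f=0,\ g=E_4Ge_j&Ri+j&(0,1)
\end{array}
\]
In the first three cases $g$ is found by decomposing the coefficients of $\partial^3f$ in the ideal $(E_4,E_6)$, keeping their factors $\Delta$. Since $h(m-2)+h(m-3)=h(m)+h(m-5)$, there are $\delta(2k)+\delta(2k-4)=\dim S_3$ such elements. Their leading terms are independent, so their limits form a basis of $S$.

Every degree of type III also occurs in type IV, because $R\geq13$. In a degree which occurs twice we may take the leading vectors $(1,0)$ and $(0,1)$. Let $\mathcal A,\mathcal B,\mathcal C$ be the sets of degrees which occur only in type I, II, IV respectively. As $m=k-j$ runs through $I=[k-r+3,k]$, the values $m=6i+2,6i+4$ give the elements of $\mathcal A$, and $m=6i+3$ gives the element $(R-6)i+k$ of $\mathcal B$. From $h(m)+h(m-1)+h(m-2)=\lfloor m/2\rfloor+1$ we see that $|\mathcal C|+1$ is the number of even $m\in I$. Therefore
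\[
|\mathcal A|+|\mathcal B|-|\mathcal C|=1+\#\{m\in I\mid m\equiv3\ (6)\}-\#\{m\in I\mid m\equiv0\ (6)\}.
\]
This number is $0$, $1$ or $2$, and it has the parity of $\nu_3$.

Consider the leading coefficient in $n$ of the determinant for (c). Up to a power of $\binom R2$ it is the determinant in which an element of degree $e$ with leading vector $(c_1,c_2)$ has the row
\[
\Bigl(\frac{c_1}{(e-3-m)!}\Bigr)_{m<\gamma+\nu_3},\qquad\Bigl(\frac{c_2}{(e-m)!}\Bigr)_{m<\gamma}.
\]
It is a rational number independent of $a$ and $\ell$, and we show that it is nonzero. If $|\mathcal A|+|\mathcal B|-|\mathcal C|=\nu_3$, the matrix is block triangular with two Vandermonde blocks.

Otherwise this number is $2$ and $\nu_3=0$. Then there are $\gamma+1$ rows with $c_1\neq0$. Their first halves satisfy a single relation, with coefficients $(e-3)!/\prod_{e'\neq e}(e-e')$. The second halves of the other $\gamma-1$ rows, of degrees $e''$, are killed by a single functional, whose value in degree $e$ is $\prod(e-e'')/e!$. Since $0,1,2\in\mathcal C$, the determinant is a nonzero multiple of the sum of the residues at $\mathcal B$ of
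\begin{equation}\label{ratio}
\prod_{e\in\mathcal C\setminus\{0,1,2\}}(z-e)\Big/\prod_{e\in\mathcal A\cup\mathcal B}(z-e).
\end{equation}

In this case the first and last multiples of $3$ in $I$ are odd. Let $\alpha-2$ and $\beta-2$ be their distances from the ends of $I$, and put $M=|\mathcal B|-1$. Then $R=6M+\alpha+\beta$. After a translation, and in the notation of Lemma~\ref{residues}, the table gives the following. The set $\mathcal B$ consists of the $d_i$. The set $\mathcal A$ consists of the $d_i\pm1$, without $1$ if $\alpha=2$ and without $d_M-1$ if $\beta=2$. The zeros of the numerator are the $z_j$ and $z_j\pm1$, without the same exceptions and without $3$ and $d_M-3$. So \eqref{ratio} is the function $\rho$, and Lemma~\ref{residues} completes the proof.
\end{proof}

\subsection{Transport by Frobenius}
Fix an even residue class $\overline w$ modulo $12$. The number $R(\overline w-r+5)$ is odd or divisible by $4$. So we can choose the class of the large prime $\ell$ modulo $12$ such that $\kappa_0=\ell(\overline w-r+5)$ satisfies $R\kappa_0\equiv0,1,3$ or $4\pmod{12}$. We now use (F1)--(F3) with $p=\ell$.

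By Proposition~\ref{tangent} there is $v\in\Z_\ell^d$ with $db(v)\neq0$. For $u\in\Z_\ell$ let $x\in W_0(\Z_\ell)$ be the point $t=0$, $\xi=\ell^Ruv$.

The lifts of $x_0$ from one power of $\ell$ to the next form a torsor under the de Rham group $H^1$ in (F3). Those of $G_0$ form a torsor under the Higgs group $H^1$. There are no obstructions, since $H^2$ is dual to the endomorphisms vanishing at $\infty$, and these are zero by stability. By (F2), (F3) and induction we get $x\cong C^{-1}G$ with $G\equiv G_0\pmod{\ell^R}$.

Thus $G$ arises from $G_0$ by regluing with $1+\ell^RB'$ and adding $\ell^RB''$ to $\widetilde\nabla$. We have $\ell^r\End G_0\subset\End x_0$, and modulo $\ell$ only the entry from $e_r$ to $e_0$ survives this inclusion. So $(G[1/\ell],\widetilde\nabla/\ell)$ has an integral model $x'$ with reduction $x(ua)$, where $ua$ is this entry of $B''$ and $a$ has weight $2R$.

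Up to sign, $a$ is the variation of the determinant of the Higgs field in the direction corresponding to $v$. By (F1), $a(Q)$ is up to sign the variation of $\det Y$. Hence $a=\pm db(v)\,q+\cdots$, and after rescaling $v$ we have $a=q+\cdots$.

Choose $u,\kappa,\gamma$ by Proposition~\ref{lefschetz}, and put
\[
w=r-5+\ell\kappa\equiv\overline w\pmod{12},\qquad N=\delta(w).
\]
We claim that $\Gamma(T^Nx)_w=0$ over $\Q_\ell$.

Lift the spaces $V^i$ to $\Z_\ell$-modules of free generators of $\Gamma(T^\gamma x')$. Let $y\colon V^i\to V^{i+1}$ be the constant part of $\partial$, and let $K^i\subset V^i$ be the kernel of $y^{4-i}$. Choose $V'$ with $V^1=K^1\oplus V'$, so that $V^i=K^i\oplus y^{i-1}V'$. Write $K^2=K'\oplus K''$ with $K'=\ker y$; then $y\colon K''\to K^3$ is bijective. The lattice $G_1$ generated by
\[
K^1,\quad K',\quad\ell K'',\quad\ell^2K^3,\quad\ell^iy^{i-1}V'\quad(1\leq i\leq4)
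\]
is stable under $\ell\nabla$. By (F1), $C^{-1}G_1$ is a model of $FT^\gamma x'=T^{\ell\gamma}x$.

Modulo $\ell$, the generators other than $K^1$ and $K'$ span a Higgs subbundle. It is $\omega^{-\kappa}$ times a sum of copies of the Higgs bundles of $H$ and $\Sym^3H$. The quotient is $\omega^{-\kappa}\otimes\mathcal G$, where $\mathcal G=(\omega^3)^{\oplus\nu_3}\oplus\omega^{\oplus\nu_1}$ has zero Higgs field. By (F2), the reduction of $C^{-1}G_1\otimes\omega^{w-r}$ is an extension of $C^{-1}\mathcal G\otimes\omega^{-5}$ by copies of $H\otimes\omega^{-5}$ and $\Sym^3H\otimes\omega^{-5}$. The latter have no cohomology. Comparing Euler characteristics gives
\[
j:=N-\ell\gamma=\nu_3\dim\M_{3\ell-5}+\nu_1\dim\M_{\ell-5}<\ell .
\]

If $\mathcal G=0$, the claim follows. Otherwise, by Proposition~\ref{lefschetz}, the functional $\varphi_0$ on $G_1\bmod\ell$ factors through $\mathcal G$ and is nonzero on each summand. So $T^Nx$ has a model whose reduction is a similar extension, with $C^{-1}\mathcal G$ replaced by the subsheaf $\mathcal G'$ on which $\varphi_0\equiv0\pmod{q^j}$. The Euler characteristic of $\mathcal G'\otimes\omega^{-5}$ is zero. In rank one it therefore has no cohomology.

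In rank two we have $j=\ell/3+O(1)$ and $\deg\mathcal G'=O(1)$. By Cartier descent, the line subconnections come from line subbundles of $\mathcal G$. These are the two summands, and bundles of degree at most $-1/4$. In $\mathcal G'$ the former lose degree $j$. So all line subconnections have degree at most $-\ell/12+O(1)$, and $\mathcal G'$ is stable. By \eqref{gaps}, $\mathcal G'\otimes\omega^{-5}$ has no cohomology. The claim follows by semicontinuity.

The point $T^Nx$ lies on $W_N$. So the condition $\Gamma(\,\cdot\,)_w\neq0$, for representatives of degree $-N$, defines a proper closed subset of $W_N$. Since $P=R$, all points $x_{N+Rm}$ lie on $W_N$. By \eqref{order}, such a point lies in this subset exactly if $\QM_{w+12m}^r$ contains a nonzero form of order at least $\delta(w+12m)$. By Lemma~\ref{closure}(a) these $m$ have Banach density zero.

As $\overline w$ was arbitrary, the inequality of Theorem~\ref{main} follows. It shows that the first $\delta(w)$ coefficients are coordinates, so there is a unique form $q^{\delta(w)-1}+\cdots$ in $\QM_w^r$. For large $w$ its depth is exactly $r$, by \eqref{wronski} in depth $r-1$. \qed

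\section{Concluding remarks}
The hypothesis $r\geq12$ is essential for Lemma~\ref{stable}: modulo $\ell$ the orbit must reach its first resonance while it is still stable. The depths $5\leq r\leq11$ are not treated here. Nor does the argument show that the exceptional set of weights is finite; a positive answer to the question of Kaneko and Koike would mean that it is empty.

\end{document}
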